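\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\can}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\vare}{\varepsilon}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\stnd}{{\rm stnd}}
\newcommand{\std}{{\rm std}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\mbR}{{\mathbb R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Compact sets with not so many overlapping translations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove in ZFC that every perfect Polish group has a compact subset with
uncountably many translations whose pairwise intersections are infinite,
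although any perfect set of its translations includes two with at most two
common points. We find the optimal bound in each group, both for infinite and
for uncountable intersections. We also construct, in each such group, a
$\Pi^0_2$ set with $\aleph_1$ pairwise disjoint translations, but with neither
$\aleph_2$ nor perfectly many.
\end{abstract}

\maketitle

\section{Introduction}
Several authors have asked whether an uncountable family of translations of a
Borel set can be replaced by a perfect family with the same intersection
properties. Ros{\l}anowski and Rykov \cite[Theorem 3.1]{RR} showed that this
may fail. They forced a $\Sigma^0_2$ subset of the Cantor group $\can$ which
has uncountably many translations with pairwise intersections of size at least
$4$, but no perfect set of such translations.

Ros{\l}anowski and Shelah extended their theorem in four papers. In \cite{RS1}
they forced $\lambda$ translations with intersections of a given even size
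$k\geq 6$ or more, for any $\lambda$ below Shelah's cardinal
$\lambda_{\omega_1}$. In \cite{RS2} they obtained, among other things, ZFC
examples with $\aleph_1$ translations for each even $k\geq 4$. The forcing
construction was carried over to Abelian Polish groups, for finite $k\geq 4$,
in \cite{RS3}, where the non-Abelian case was left for future work. Finally, in
\cite{RS4} they forced a subset of $\can$ with $\lambda$ translations having
pairwise uncountable intersections, but with no perfect set of translations
having intersections of size at least $6$. All these examples are $\Sigma^0_2$
sets.

Some overlap is unavoidable: if $P\subseteq B$ is perfect, then the identity
belongs to $p^{-1}B$ for every $p\in P$. How much is unavoidable depends on the
group. Call a Polish group {\em locally Abelian\/} if it has an open Abelian
subgroup, and {\em locally Boolean\/} if it has an open subgroup of exponent
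$2$. Define $m_0=m_0(G)$ and $m_1=m_1(G)$ as follows.
\[\begin{array}{l|cc}
 & m_0 & m_1\\ \hline
G\mbox{ is not locally Abelian} & 1 & 1\\
G\mbox{ is locally Abelian but not locally Boolean (e.g., $\mbR$)} & 1 & 2\\
G\mbox{ is locally Boolean (e.g., $\can$)} & 2 & 4
\end{array}\]
Let us say that a subset of $G$ is {\em large\/} if it is perfect or has at
least $\aleph_2$ elements. We prove the following in ZFC.

\begin{theorem}
\label{intro}
Let $G$ be a perfect Polish group.
\begin{enumerate}
\item[(a)] There are a compact $B\subseteq G$ and an uncountable
  $X\subseteq G$ such that $xB\cap yB$ is infinite for all $x,y\in X$, but
  every large set contains $x,y$ with $|xB\cap yB|\leq m_0$.
\item[(b)] There are a compact $B\subseteq G$ and an uncountable
  $X\subseteq G$ such that $xB\cap yB$ is uncountable for all $x,y\in X$, but
  every large set contains $x,y$ with $|xB\cap yB|\leq m_1$.
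\item[(c)] There are a $\Pi^0_2$ set $B\subseteq G$ and an uncountable
  $X\subseteq G$ such that $xB\cap yB=\emptyset$ for all distinct $x,y\in X$,
  but every large set contains distinct $x,y$ for which $xB\cap yB$ is
  uncountable. If $G$ is not locally compact, then $B$ may be taken closed.
\end{enumerate}
In no group can $m_0$ or $m_1$ be lowered, even if $B$ is only required to be
Borel.
\end{theorem}

For $G=\can$, part (a) improves the theorem of \cite{RR} in three ways: no
forcing is needed, the set is compact, and the intersections are infinite.
Part (c) concerns the dual problem, recorded as unresolved in \cite{RS3}.
Banakh, Lyaskovska and Repov\v{s} \cite[Question 2]{BLR} asked whether the
packing index of a Borel set (the supremum of the sizes of disjoint families of
its translations) can lie strictly between $\aleph_0$ and $\con$. Elekes and
Keleti \cite[Question 4.5]{EK} asked whether a Borel subset of $\mbR$ with
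uncountably many pairwise disjoint translations must have continuum many. The
set in (c) has packing index $\aleph_1$. So if CH fails, the answers are yes
and no, respectively; under CH both questions are trivial.

The cardinal $\aleph_1$ plays no special role in our proofs. We show that any
definable graph of the appropriate complexity can be coded by the translations
of a single set, with no change in the uncountable sizes of cliques or in the
existence of perfect cliques (Theorems \ref{mainthm} and \ref{dualthm}). Thus
the problems about translations are equivalent in ZFC, cardinal by cardinal, to
the problems about large squares studied by Shelah \cite{Sh}. In particular we
get the whole range $\lambda<\lambda_{\omega_1}$ in all perfect Polish groups.
We do not determine the value of $\lambda_{\omega_1}$ itself.

Some of our ingredients have clear predecessors. As in \cite{RR}, we put into
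$B$ two translates of an independent witness for each pair that should overlap.
Lemma \ref{star} does the job of \cite[Lemma 2.3]{RR} and of the results on
differences in \cite[Section 3]{RS3}. Mycielski's theorem was used in \cite{RR}
to analyze perfect sets; here it supplies all the witnesses at once. In Section
4 we approximate a group element by adjusting two factors in turn, an idea
found in \cite[Theorem 3]{BLR}.
\bigskip

\noindent {\bf Notation and Terminology}\qquad Standard facts of descriptive
set theory can be found in Kechris \cite{Ke}. Throughout, $G$ is a perfect
Polish group, written multiplicatively, with identity $1$. Perfect sets are
nonempty. For sequences, $s\trianglelefteq t$ means that $s$ is an initial
segment of $t$.

A {\em graph\/} on a Polish space is a symmetric irreflexive relation on it,
and a {\em clique\/} is a set any two distinct points of which are related. A
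graph has a perfect clique if and only if it has an uncountable Borel clique.
We write $\Gamma\approx\Gamma'$ if
\begin{itemize}
\item for each uncountable cardinal $\kappa$, $\Gamma$ has a clique of size
  $\kappa$ if and only if $\Gamma'$ has one, and
\item $\Gamma$ has a perfect clique if and only if $\Gamma'$ has one.
\end{itemize}

For $B\subseteq G$ and $g\in G$ let $r_B(g)=|B\cap gB|$. This is the number of
pairs $(b,b')\in B^2$ with $b(b')^{-1}=g$, and $|xB\cap yB|=r_B(x^{-1}y)$.
Following \cite{RS2}, but omitting the diagonal, for a cardinal $k$ we put
\begin{align*}
\stnd_k(B)&=\{(x,y)\in G^2: x\neq y\ \wedge\ |xB\cap yB|\geq k\},\\
\std_k(B)&=\{(x,y)\in G^2: x\neq y\ \wedge\ |xB\cap yB|\leq k\}.
\end{align*}
These graphs are invariant under left translations.

\section{Some Technicalities}

A {\em word over\/} $M\subseteq G$ is a formal product, not necessarily
reduced, of elements of $M$ (its {\em letters\/}) with exponents $\pm 1$.
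Occurrences of a letter are counted regardless of the exponent.

We use Mycielski's theorem \cite{My} (see \cite[19.1]{Ke}) in the following
form. If $H$ is a perfect Polish space and $R_i\subseteq H^{n_i}$ are meager
(for $i<\omega$), then there is a Cantor set $M\subseteq H$ such that no tuple
of pairwise distinct elements of $M$ belongs to any $R_i$.

\begin{lemma}
\label{indep}
There is a Cantor set $M\subseteq G$ with the following properties.
\begin{enumerate}
\item[(a)] If some letter occurs exactly once in a word over $M$, then the
  value of the word is not $1$.
\item[(b)] If $G$ is not locally Boolean and some letter occurs exactly twice
  in a word over $M$, both times with the same exponent, then the value of the
  word is not $1$.
\item[(c)] If $G$ is not locally Abelian and $x,y,w\in M$ are distinct, then
  $w^{-1}yx^{-1}w$ is not the value of a word over $M\setminus\{w\}$.
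\item[(d)] If $G$ is locally Abelian, then the elements of $M$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be an open Abelian subgroup of $G$ if there is one, and let $H=G$
otherwise. We will find $M$ inside $H$, which takes care of (d). Regarding the
letters as variables, (a)--(c) forbid countably many equations. By Mycielski's
theorem it is enough to show that each of them has a nowhere dense set of
solutions in the appropriate power of $H$. This set is closed. So it suffices
to find a variable such that, for a dense set of values of the other variables,
the solutions in this variable form a nowhere dense set.
\medskip

\noindent (a)\quad Once the other variables are fixed, there is exactly one
solution in the variable which occurs once.
\medskip

\noindent (b)\quad After inverting the word if necessary, the equation reads
$avbvc=1$, where $a,b,c$ do not involve $v$. Equivalently,
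$(bv)^2=ba^{-1}c^{-1}$. So it is enough to show that the squaring map of $H$ is
not constant on any nonempty open set. Suppose it is constant on $uV$, where
$V\subseteq H$ is a neighborhood of $1$. Then $uvuv=u^2$, that is
$u^{-1}vu=v^{-1}$, for all $v\in V$. If $v,v',vv'\in V$, then
$v^{-1}(v')^{-1}=u^{-1}vv'u=(vv')^{-1}$, so $v$ and $v'$ commute. Hence $G$ is
locally Abelian, and so $H$ is Abelian. But then $v=v^{-1}$ for all $v\in V$,
and $V$ generates an open subgroup of exponent $2$, a contradiction.
\medskip

\noindent (c)\quad Let $\{V_n:n<\omega\}$ be a neighborhood base at $1$ and let
$Z_n$ be the centralizer of $V_n$. The closed subgroup $Z_n$ is not open, since
otherwise $Z_n\cap V_n$ would generate an open Abelian subgroup. Thus
$Z=\bigcup_n Z_n$ is meager. Fix values of all variables except $w$ so that
$yx^{-1}\notin Z$; such choices are dense. The centralizer of $yx^{-1}$ is then
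closed and not open, hence nowhere dense. The set of solutions in $w$ is either
empty or a coset of this centralizer.
\end{proof}

For the rest of the paper we fix such a set $M$ and a partition of $M$ into two
Cantor sets $C$ and $F$. Graphs on $\can$ will be identified with graphs on
$C$.

\begin{definition}
Let $Y\subseteq M$. A finite set $\sigma\subseteq Y$ is a {\em $Y$--support\/}
of $g\in G$ if $g$ is the value of a word over $M$ in which each element of
$\sigma$ occurs exactly once and no other element of $Y$ occurs.
\end{definition}

Lemma \ref{indep}(a), applied to the product $g(g^{-1}h)h^{-1}$, shows that
\begin{enumerate}
\item[$(\circledast)$] if $g$, $h$ and $g^{-1}h$ have $Y$--supports
  $\sigma_1,\sigma_2$ and $\sigma_3$, respectively, then
  $\sigma_1\triangle\sigma_2\subseteq\sigma_3$.
\end{enumerate}
Taking $g=h$ and $\sigma_3=\emptyset$, we see that each element of $G$ has at
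most one $Y$--support.

\begin{lemma}
\label{star}
Let $Y\subseteq M$ and let $A\subseteq G$ be infinite. Assume that
\begin{itemize}
\item each $g\in A$ has a two-element $Y$--support $\sigma(g)$, and the map
  $\sigma$ is finite-to-one on $A$,
\item for distinct $g,h\in A$, the element $g^{-1}h$ has a $Y$--support of size
  at most $2$.
\end{itemize}
Then there are $y_0\in Y$ and $Y_0\subseteq Y\setminus\{y_0\}$ such that
$|Y_0|=|A|$, $\sigma[A]=\{\{y_0,y\}:y\in Y_0\}$, and each two-element subset of
$Y_0$ is the $Y$--support of $g^{-1}h$ for some distinct $g,h\in A$.
\end{lemma}

\begin{proof}
Suppose $\sigma(g)\neq\sigma(h)$. The set $\sigma(g)\triangle\sigma(h)$ has $2$
or $4$ elements, and by $(\circledast)$ it is included in the $Y$--support of
$g^{-1}h$. Hence it equals this support, and
$\sigma(g)\cap\sigma(h)\neq\emptyset$. So $\sigma[A]$ is a family of $|A|$
pairwise intersecting two-element sets. Since it has more than three members,
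they have a common point $y_0$. Let $Y_0=\bigcup\sigma[A]\setminus\{y_0\}$.
\end{proof}

\begin{definition}
For a graph $\Gamma$ on $C$ let
\[\Delta(\Gamma)=\{x^{-1}y:(x,y)\in\Gamma\}\quad\mbox{ and }\quad
\Gamma^G=\{(g,h)\in G^2:g^{-1}h\in\Delta(\Gamma)\}.\]
\end{definition}

Note that for distinct $x,y\in C$ the $C$--support of $x^{-1}y$ is $\{x,y\}$.
Therefore $x^{-1}y\in\Delta(\Gamma)$ if and only if $(x,y)\in\Gamma$.

\begin{lemma}
\label{cayley}
For every graph $\Gamma$ on $C$ we have $\Gamma^G\approx\Gamma$.
\end{lemma}

\begin{proof}
Each clique of $\Gamma$ is a clique of $\Gamma^G$. Conversely, let $X$ be an
uncountable clique of $\Gamma^G$. Translating $X$, we may assume that $1\in X$.
Then $A=X\setminus\{1\}$ is included in $\Delta(\Gamma)$, and at most two of
its elements have any given $C$--support. Apply Lemma \ref{star} with $Y=C$.
Each two-element subset of $Y_0$ is the $C$--support of an element of
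$\Delta(\Gamma)$, so $Y_0$ is a clique of $\Gamma$ of size $|X|$. Moreover,
\[Y_0=\{y\in C\setminus\{y_0\}: y_0^{-1}y\in X\ \vee\ y^{-1}y_0\in X\},\]
so $Y_0$ is Borel if $X$ is.
\end{proof}

\section{The main result}

\begin{theorem}
\label{mainthm}
Let $G$ be a perfect Polish group and let $\Gamma$ be a graph on $\can$.
\begin{enumerate}
\item If $\Gamma$ is Borel, then there is a $\Pi^0_2$ set $B\subseteq G$ such
  that $\stnd_k(B)\approx\Gamma$ whenever $m_0<k\leq\aleph_0$.
\item If $\Gamma$ is analytic, then there is a $\Pi^0_2$ set $B\subseteq G$
  such that $\stnd_k(B)\approx\Gamma$ whenever $m_1<k\leq\con$.
\end{enumerate}
If $\Gamma$ is $\Sigma^0_2$, then in both cases $B$ may be taken compact.
\end{theorem}

\begin{proof}
We treat both cases together. Let $\mu=\aleph_0$ and $Z=\{0\}$ in case (1), and
let $\mu=\con$ and $Z=\can$ in case (2). View $\Gamma$ as a graph on $C$, and
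let $\Gamma^<$ consist of the pairs $(x,y)\in\Gamma$ in which $x$ precedes $y$
lexicographically.

Choose zero-dimensional Polish spaces $L_n$ and continuous maps
$\pi_n:L_n\longrightarrow\Gamma^<$ as follows. If $\Gamma$ is $\Sigma^0_2$,
write $\Gamma^<$ as an increasing union of compact sets $L_n$ and let $\pi_n$
be the inclusions. Otherwise let each $L_n$ be a closed subset of $\baire$ and
let $\pi_n$ be onto $\Gamma^<$, and also one-to-one in case (1).

Fix $w_*\in F$ and partition $F\setminus\{w_*\}$ into nonempty sets $F_n$
($n<\omega$) which are clopen in $F$. Identify $L_n\times Z$ with a
homeomorphic copy $S_n\subseteq F_n$. The set $S_n$ is $\Pi^0_2$, and it is
compact if $\Gamma$ is $\Sigma^0_2$. If $w\in S_n$ corresponds to $(l,z)$ and
$\pi_n(l)=(x,y)$, put $E_w=\{x,y\}$. Also put $E_{w_*}=C$ and
$S=\{w_*\}\cup\bigcup_n S_n$. Then for distinct $x,y\in C$:
\begin{enumerate}
\item[$(\boxtimes)$] the number of $w\in S$ with $x,y\in E_w$ is $\mu$ if
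  $(x,y)\in\Gamma$, and it is $1$ otherwise.
\end{enumerate}
We define
\[R=\{(x,w): w\in S\ \wedge\ x\in E_w\}\quad\mbox{ and }\quad
B=\{x^{-1}w:(x,w)\in R\}.\]

\begin{claim}
\label{cl1}
The map $(x,w)\mapsto x^{-1}w$ is one-to-one on $C\times F$. The set $B$ is
$\Pi^0_2$, and it is compact if $\Gamma$ is $\Sigma^0_2$.
\end{claim}

\begin{proof}[Proof of the Claim]
The map is one-to-one by Lemma \ref{indep}(a), so it is a homeomorphism of
$C\times F$ onto a compact set. The complement of $R$ in $C\times F$ is the
union of the sets $(C\times F_n)\setminus R$, and $R\cap (C\times F_n)$ is
closed in $C\times S_n$. Hence this complement is $\Sigma^0_2$, and it is open
if all $S_n$ are compact.
\end{proof}

A {\em representation\/} of $g\in G$ is a tuple $(x,w,v,x')$ such that
\[(x,w),(x',v)\in R\quad\mbox{ and }\quad g=x^{-1}wv^{-1}x'.\]
By Claim \ref{cl1}, $r_B(g)$ is the number of representations of $g$. If $g$
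has the representation above, then its $F$--support is $\emptyset$ when $w=v$,
and it is $\{w,v\}$ when $w\neq v$.

\begin{claim}
\label{cl2}
If $g\in\Delta(\Gamma)$, then $r_B(g)=\mu$. If
$g\notin\Delta(\Gamma)\cup\{1\}$ has empty $F$--support, then $r_B(g)\leq m_0$.
\end{claim}

\begin{proof}[Proof of the Claim]
In both cases $g$ has empty $F$--support, and we may assume that $g=x^{-1}y$
for distinct $x,y\in C$, since otherwise $g$ has no representation. By the
uniqueness of the $F$--support and the $C$--support, each representation of $g$
is of the form $(x,w,w,y)$ or $(y,w,w,x)$, where $x,y\in E_w$. All tuples of
the first form are representations of $g$. The second form occurs only if
$x^{-1}yx^{-1}y=1$, which by Lemma \ref{indep}(b) requires $G$ to be locally
Boolean. Now use $(\boxtimes)$.
\end{proof}

Say that distinct $w,v\in S$ are {\em twins\/} if $|E_w\cap E_v|=2$.

\begin{claim}
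\label{cl3}
Suppose that $g$ has a two-element $F$--support $\{w,v\}$. Then
$r_B(g)\leq m_1$. If $r_B(g)>m_0$, then $w$ and $v$ are twins, and $g$ has a
representation whose first and last entries belong to $E_w\cap E_v$.
\end{claim}

\begin{proof}[Proof of the Claim]
The representations of $g$ are of two kinds, $(x,w,v,x')$ and $(y,v,w,y')$. If
both kinds occur, then
\[x^{-1}wv^{-1}x'(y')^{-1}wv^{-1}y=1,\]
and $G$ is locally Boolean by Lemma \ref{indep}(b). So at most $m_0$ kinds
occur. Within one kind, each of the first and last entries determines the
other. As one of the sets $E_w,E_v$ has only two elements, there are at most
two representations of each kind.

Suppose there are two of the same kind, say $(x,w,v,x')$ and $(y,w,v,y')$. Then
$x\neq y$ and
\[w^{-1}yx^{-1}w=v^{-1}y'(x')^{-1}v,\]
so $G$ is locally Abelian by Lemma \ref{indep}(c). This proves $r_B(g)\leq m_1$
for all three classes of groups. Furthermore, in this situation the letters
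commute, so $x^{-1}x'(y')^{-1}y=1$. By Lemma \ref{indep}(a) both $x$ and $y$
belong to $\{x',y'\}$. Hence $\{x,y\}=\{x',y'\}=E_w\cap E_v$. Finally, if
$r_B(g)>m_0$, then there must be two representations of the same kind.
\end{proof}

By Claims \ref{cl2} and \ref{cl3}, $r_B(g)\leq m_1$ for all
$g\notin\Delta(\Gamma)\cup\{1\}$. So in case (2) we have $\stnd_k(B)=\Gamma^G$
whenever $m_1<k\leq\con$, and Lemma \ref{cayley} finishes the proof.

In case (1) let $m_0<k\leq\aleph_0$. By Claim \ref{cl2},
$\Gamma^G\subseteq\stnd_k(B)$. In view of Lemma \ref{cayley}, it remains to
prove the following.

\begin{claim}
\label{cl4}
In case (1), each uncountable clique $X$ of $\stnd_k(B)$ becomes a clique of
$\Gamma^G$ after removing countably many points.
\end{claim}

\begin{proof}[Proof of the Claim]
We may assume that $1\in X$. For distinct $g,h\in X$ we have
$r_B(g^{-1}h)>m_0$, so $g^{-1}h$ has an $F$--support of size $0$ or $2$. Let
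$A$ be the set of those $g\in X$ whose $F$--support has size $2$. By Claim
\ref{cl3}, only finitely many elements of $A$ have any given $F$--support.

Suppose that $A$ is uncountable. Lemma \ref{star} (for $Y=F$) and Claim
\ref{cl3} give an uncountable set $Y_0\subseteq S$ of pairwise twins. Then
$E_w$ is the same two-element set for all $w\in Y_0\setminus\{w_*\}$. This
contradicts $(\boxtimes)$, since $\mu=\aleph_0$. So $A$ is countable.

If $g,h\in X\setminus A$ are distinct, then both have empty $F$--support, and
hence so does $g^{-1}h$. By Claim \ref{cl2}, $g^{-1}h\in\Delta(\Gamma)$.
\end{proof}
\end{proof}

The two bounds are optimal in every group.

\begin{proposition}
\label{sharp}
Let $B\subseteq G$ be Borel.
\begin{enumerate}
\item If $\stnd_1(B)$ has an uncountable clique, then $\stnd_{m_0}(B)$ has a
  perfect clique.
\item If $\stnd_{\aleph_1}(B)$ has an uncountable clique, then
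  $\stnd_{m_1}(B)$ has a perfect clique.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an open subgroup $H$ which has exponent $2$ if $G$ is locally Boolean, and
is Abelian if $G$ is locally Abelian. It has countable index. In each case we
find a Cantor set $P$ such that $P^{-1}$ is the required clique. Recall that
$|p^{-1}B\cap q^{-1}B|$ is the number of pairs $(b,b')\in B^2$ with
$b(b')^{-1}=pq^{-1}$.
\medskip

\noindent (1)\quad The set $BB^{-1}$ is uncountable, and hence so is $B$. Take
a Cantor set $P\subseteq B$ lying in one right coset of $H$. For distinct
$p,q\in P$ we have $pq^{-1}\in H$. The pair $(p,q)$ is as above, and if $G$ is
locally Boolean then so is $(q,p)$.
\medskip

\noindent (2)\quad By (1) we may assume that $G$ is locally Abelian. Two points
of the clique lie in the same left coset of $H$, so $B\cap u^{-1}B$ is
uncountable for some $u\in H\setminus\{1\}$. Take a Cantor set
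$P\subseteq B\cap u^{-1}B$ lying in one right coset of $H$, and so small that
$P\cap uP=\emptyset$. For distinct $p,q\in P$, the element $u$ commutes with
$pq^{-1}$, so we have the pairs $(p,q)$ and $(up,uq)$. If $G$ is locally
Boolean, we also have $(q,p)$ and $(uq,up)$.
\end{proof}

\section{Disjoint translations}

For the dual problem we need a set $B$ with $BB^{-1}=G\setminus\Delta(\Gamma)$.
We will show that the complement of $BB^{-1}$ can be prescribed almost at will.
First we prove three lemmas.

\begin{lemma}
\label{grid}
Assume that $G$ is not locally compact and $O\subseteq G$ is a nonempty open
set. Then there is a neighborhood $W_0$ of $1$ such that
$O\not\subseteq JW_0\cup W_0J$ for all finite $J\subseteq G$.
\end{lemma}

\begin{proof}
If a neighborhood $N$ of $1$ were totally bounded in the left or the right
uniformity, then $N\cap N^{-1}$ would be totally bounded in the two-sided
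uniformity. The latter is complete, so $G$ would be locally compact. Hence no
nonempty open set is totally bounded on either side.

Choose nonempty open sets $O_0,O_1$ with $O_0O_1\subseteq O$. By the above,
there are a symmetric neighborhood $W_1$ of $1$ and points $y_i\in O_0$,
$x_i\in O_1$ ($i<\omega$) such that $y_iy_j^{-1}\notin W_1$ and
$x_i^{-1}x_j\notin W_1$ for $i\neq j$. Let $W_0$ be a symmetric neighborhood of
$1$ with $W_0^2\subseteq W_1$. For fixed $i$, a set $gW_0$ contains $y_ix_j$
for at most one $j$. For fixed $j$, a set $W_0g$ contains $y_ix_j$ for at most
one $i$. So $y_ix_j\in JW_0\cup W_0J$ for at most $2n|J|$ of the $n^2$ pairs
$(i,j)\in n\times n$. Take $n>2|J|$.
\end{proof}

\begin{definition}
A {\em box\/} is a triple $Q=(\vare,O,U)$, where $\vare<2$ (the {\em type\/} of
$Q$), $O\subseteq G$ is nonempty and open, and $U\subseteq G$ is nonempty and
closed. If $G$ is locally compact, we also require $U$ to be compact. We put
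\[[Q]=\{(x_0,x_1)\in G^2: x_\vare\in O\ \wedge\ x_1x_0^{-1}\in U\}.\]
A countable indexed family of boxes $\langle Q_j\rangle_j$ is {\em sparse\/}
if, for each of the two coordinates, the projections of the sets $[Q_j]$ form a
locally finite indexed family in $G$.
\end{definition}

The projection of $[Q]$ onto the coordinate $\vare$ is $O$. Whatever $O$ is,
each $u\in U$ equals $x_1x_0^{-1}$ for some $(x_0,x_1)\in [Q]$. If we replace
each member $Q$ of a sparse family by a sparse family of boxes $Q'$ with
$[Q']\subseteq [Q]$, then the resulting family is sparse.

Let $I=2$ if $G$ is locally compact, and let $I=\omega$ otherwise.

\begin{lemma}
\label{refine}
Let $Q=(\vare,O,U)$ be a box and let $\delta<2$. Then there are a sparse family
of boxes $Q_j=(\delta,O_j,U_j)$ and labels $\ell_j\in I$ such that
$[Q_j]\subseteq [Q]$ for all $j$, and $U=\bigcup\{U_j:\ell_j=\ell\}$ for each
$\ell\in I$.
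\end{lemma}

\begin{proof}
The case $\delta=\vare$ follows by changing the type twice and keeping the
labels from the second step. Exchanging the coordinates turns $[(\vare,O,U)]$
into $[(1-\vare,O,U^{-1})]$. So we may assume that $\vare=0$ and $\delta=1$.

Choose $c\in O$ and a symmetric open neighborhood $V$ of $1$ with
$V^4c\subseteq O$. For a symmetric open neighborhood $W\subseteq V$ of $1$, and
for $u\in U$ and $b\in Vc$, consider the box
\[Q(W,u,b)=\big(1,\ ubW\cap uWb,\ U\cap u\,\cl(W)\big).\]
Since $\cl(W)\subseteq W^2$, each $(x_0,x_1)\in [Q(W,u,b)]$ satisfies
\begin{enumerate}
\item[$(*)$] $x_1\in ubW$ and
  $x_0=(x_1x_0^{-1})^{-1}x_1\in W^2u^{-1}uWb=W^3b\subseteq O$.
\end{enumerate}
In particular, $[Q(W,u,b)]\subseteq [Q]$.

If $G$ is locally compact, cover the compact set $U$ by finitely many sets $uV$
with $u\in U$. Take each of the corresponding boxes $Q(V,u,c)$ twice, once with
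each label.

Suppose that $G$ is not locally compact. Let $W_0$ be given by Lemma \ref{grid}
for the set $Vc$, and choose $W$ as above with $W^8\subseteq W_0$. Let
$\langle (u_j,\ell_j):j<\omega\rangle$ list $U'\times\omega$, where $U'$ is a
countable dense subset of $U$. Inductively choose
\[b_j\in Vc\setminus\bigcup_{i<j}\big(W^8b_i\cup u_j^{-1}u_ib_iW^8\big),\]
and let $Q_j=Q(W,u_j,b_j)$. For any $z\in G$, the set $Wz$ meets at most one of
the sets $W^3b_j$, and $zW$ meets at most one of the sets $u_jb_jW$. By $(*)$
the family is sparse. For each $\ell$, the sets $u_jW$ with $\ell_j=\ell$ cover
$U$.
\end{proof}

\begin{lemma}
\label{separate}
Let $\langle O_j\rangle_j$ be a countable locally finite family of nonempty
open sets, and let $K=K^{-1}$ be compact and nowhere dense. Then there are
nonempty open sets $O_j'$ such that $\cl(O_j')\subseteq O_j$, and
$O_i'\cap KO_j'=\emptyset$ whenever $i\neq j$.
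\end{lemma}

\begin{proof}
Assume that the indices are natural numbers, and pick
$c_j\in O_j\setminus\bigcup_{i<j}Kc_i$. As $K$ is symmetric, $c_j\notin Kc_i$
for all $i\neq j$. The set $N_j=\{c_i:i\neq j\}$ is closed by local finiteness,
so $KN_j$ is a closed set not containing $c_j$. Inductively choose open sets
$O_j'\ni c_j$ with
\[\cl(O_j')\subseteq O_j\setminus\Big(KN_j\cup\bigcup_{i<j}K\cl(O_i')\Big).\]
This is possible: for $i<j$ the set $\cl(O_i')$ misses $Kc_j$, so the closed
set $K\cl(O_i')$ does not contain $c_j$.
\end{proof}

\begin{theorem}
\label{diffthm}
Let $D=D^{-1}\subseteq G\setminus\{1\}$ be a coanalytic set included in a
meager $\sigma$--compact set. Then there is a $\Pi^0_2$ set $B\subseteq G$ such
that $r_B(g)=0$ for $g\in D$, and $r_B(g)=\con$ for $g\notin D$. If $G$ is not
locally compact, then $B$ may be taken closed.
\end{theorem}

\begin{proof}
Fix a complete compatible metric on $G$. Let $K_1\subseteq K_2\subseteq\ldots$
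be symmetric compact nowhere dense sets containing $1$ whose union $K$ includes
$D$. Let $\langle (s_n,\vare_n,\delta_n):0<n<\omega\rangle$ list all elements
of ${}^{\omega>}\omega\times 2\times 2$, each infinitely often.

We construct a tree $T\subseteq{}^{\omega>}\omega$ with levels $T_n$, boxes
$Q_s$ with components $O_s$ and $U_s$ (for nonempty $s\in T$), and labels
$\ell_s\in I$ (for $s\in T$ of length at least $2$). We demand that
$G=\bigcup\{U_s:s\in T_1\}$, and that for all $n>0$ and $s\in T_n$:
\begin{enumerate}
\item[$(\oplus)_1$] the family $\langle Q_t:t\in T_n\rangle$ is sparse;
\item[$(\oplus)_2$] if $t\in T_{n+1}$ extends $s$, then
  $\cl([Q_t])\subseteq [Q_s]$ and ${\rm diam}(O_t)<1/n$;
\item[$(\oplus)_3$] if $t\in T_{n+1}$ extends $s$, then the type of $Q_t$ is
  $\vare_n$ when $s_n\trianglelefteq s$, and it is $\delta_n$ otherwise;
\item[$(\oplus)_4$] $U_s=\bigcup\{U_t:s\trianglelefteq t\in T_{n+1}\ \wedge\
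  \ell_t=\ell\}$ for each $\ell\in I$;
\item[$(\oplus)_5$] $O_t\cap K_nO_{t'}=\emptyset$ for distinct
  $t,t'\in T_{n+1}$.
\end{enumerate}

If $G$ is compact or not locally compact, the first level consists of the
single box $(0,G,G)$. Otherwise cover $G$ by nonempty compact sets $U_j$ with
$U_j\subseteq{\rm int}(U_{j+1})$. Choose nonempty open sets $O_j$ disjoint from
$U_j\cup U_j^{-1}U_j$, and take the boxes $(0,O_j,U_j)$. Both projections of
the $j$-th box miss $U_j$, so this family is sparse.

Given level $n$, apply Lemma \ref{refine} to each $Q_s$ with the type
prescribed by $(\oplus)_3$, and index the resulting boxes by sequences
$s\conc\langle j\rangle$. Together they form a sparse family, so their open
components form a locally finite family. Shrink these components using Lemma
\ref{separate} for $K_n$, and then further to make their diameters less than
$1/n$. This gives level $n+1$.

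Let $[T]$ be the Polish space of infinite branches of $T$, and let $p\in [T]$.
Each triple $(\langle\rangle,\vare,\vare)$ is listed infinitely often, so by
$(\oplus)_2$ and $(\oplus)_3$ the diameters of both projections of
$[Q_{p\rest n}]$ tend to $0$. Hence $\bigcap_{n>0}[Q_{p\rest n}]$ consists of a
single point $(f_0(p),f_1(p))$, and the maps $f_0,f_1:[T]\longrightarrow G$ are
continuous. Put
\[\rho(p)=f_1(p)f_0(p)^{-1}\quad\mbox{ and }\quad
\tau(p)=\langle\ell_{p\rest (n+2)}:n<\omega\rangle.\]

\begin{claim}
\label{cl5}
The continuous map $(\rho,\tau):[T]\longrightarrow G\times{}^\omega I$ is onto.
\end{claim}

\begin{proof}[Proof of the Claim]
Given $(g,z)$, use $(\oplus)_4$ to choose $p\in [T]$ with $\tau(p)=z$ and
$g\in U_{p\rest n}$ for all $n>0$. Each $[Q_{p\rest n}]$ contains a point
$(x_0,x_1)$ with $x_1x_0^{-1}=g$. These points converge to $(f_0(p),f_1(p))$,
so $\rho(p)=g$.
\end{proof}

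\begin{claim}
\label{cl6}
If $p,q\in [T]$ are distinct and $\vare,\delta<2$, then
$f_\vare(p)f_\delta(q)^{-1}\notin K$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $s$ be an initial segment of $p$ but not of $q$. For infinitely many
$n\geq |s|$ we have $(s_n,\vare_n,\delta_n)=(s,\vare,\delta)$. For such $n$ the
nodes $t=p\rest (n+1)$ and $t'=q\rest (n+1)$ are distinct, and $Q_t,Q_{t'}$
have types $\vare,\delta$, respectively. So $f_\vare(p)\in O_t$ and
$f_\delta(q)\in O_{t'}$. By $(\oplus)_5$,
$f_\vare(p)f_\delta(q)^{-1}\notin K_n$.
\end{proof}

\begin{claim}
\label{cl7}
Each $f_\vare$ is a homeomorphism onto a closed subset of $G$.
\end{claim}

\begin{proof}[Proof of the Claim]
Since $1\in K$, the map is one-to-one by Claim \ref{cl6}. If
$\langle f_\vare(p_i):i<\omega\rangle$ converges, then by $(\oplus)_1$ the set
$\{p_i\rest n:i<\omega\}$ is finite for each $n$. So
$\langle p_i:i<\omega\rangle$ has a convergent subsequence. Thus $f_\vare$ is a
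closed map.
\end{proof}

The analytic set $G\setminus D$ is the projection of a closed set
$S\subseteq G\times\baire$. Adding a dummy factor $\baire$, we may assume that
all nonempty vertical sections of $S$ have size $\con$. If $I=2$, identify
$\baire$ with a $\Pi^0_2$ subset of $\can$. Thus $S$ is a $\Pi^0_2$ subset of
$G\times{}^\omega I$, which is closed if $I=\omega$. Let
\[Z=\{p\in [T]:(\rho(p),\tau(p))\in S\}\quad\mbox{ and }\quad
B=f_0[Z]\cup f_1[Z].\]
By Claim \ref{cl7}, $B$ is $\Pi^0_2$, and it is closed if $I=\omega$.

Each element of $BB^{-1}$ has the form $f_\vare(p)f_\delta(q)^{-1}$ with
$p,q\in Z$. If $p\neq q$, it is not in $D$ by Claim \ref{cl6}. If $p=q$, it is
one of $1,\rho(p),\rho(p)^{-1}$, so again it is not in $D$. Thus $r_B(g)=0$ for
$g\in D$. If $g\notin D$, then by Claim \ref{cl5} there are $\con$ many
$p\in Z$ with $\rho(p)=g$. They give distinct points
$f_1(p)=gf_0(p)\in B\cap gB$.
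\end{proof}

\begin{theorem}
\label{dualthm}
For every coanalytic graph $\Gamma$ on $\can$ there is a $\Pi^0_2$ set
$B\subseteq G$ such that $\std_k(B)\approx\Gamma$ whenever
$0\leq k\leq\aleph_0$. If $G$ is not locally compact, then $B$ may be taken
closed.
\end{theorem}

\begin{proof}
View $\Gamma$ as a graph on $C$. By Lemma \ref{indep}(a), the sets $wC^{-1}C$
for $w\in F$ are pairwise disjoint. As $G$ is separable, the compact set
$C^{-1}C$ is therefore nowhere dense. If $\Gamma'$ is the complementary graph
on $C$, then $\Delta(\Gamma')$ is analytic and
\[\Delta(\Gamma)=C^{-1}C\setminus\big(\{1\}\cup\Delta(\Gamma')\big).\]
So Theorem \ref{diffthm} applies to $D=\Delta(\Gamma)$. The resulting set
satisfies $\std_k(B)=\Gamma^G$ for all $k\leq\aleph_0$. Apply Lemma
\ref{cayley}.
\end{proof}

A $\sigma$--compact set with uncountably many pairwise disjoint translations
has a perfect set of them; see the proof of \cite[Theorem 1]{BLR}. So in a
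locally compact group the class $\Pi^0_2$ cannot be replaced by $\Sigma^0_2$ in
Theorem \ref{intro}(c).

\section{The number of translations}

\begin{proof}[Proof of Theorem \ref{intro}]
We use a known example; see the introduction of \cite{RS2}. Fix a homeomorphism
$x\mapsto\langle (x)_n:n<\omega\rangle$ of $\can$ onto ${}^\omega(\can)$, and
call the points $(x)_n$ the {\em columns\/} of $x$. Let $\Gamma$ join two
distinct points if one of them is a column of the other. This is a $\Sigma^0_2$
graph.

Any countable set is included in the set of columns of $x$ for continuum many
$x$, so we may build a clique of size $\aleph_1$ by induction. Suppose that $X$
is a clique with $|X|\geq\aleph_2$. Take $Y\subseteq X$ of size $\aleph_1$, and
$x\in X\setminus Y$ which is not a column of any member of $Y$. Then all
members of $Y$ are columns of $x$, which is impossible. If $P$ is perfect, then
the diagonal and the sets $\{(x,y):y=(x)_n\}$ and $\{(x,y):x=(y)_n\}$ are
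closed and nowhere dense in $P^2$. By the Baire category theorem $P$ is not a
clique.

Thus $\Gamma$ has an uncountable clique but no large one. Parts (a), (b) and
(c) follow from Theorems \ref{mainthm}(1), \ref{mainthm}(2) and \ref{dualthm},
respectively. The last assertion follows from Proposition \ref{sharp}.
\end{proof}

For an uncountable cardinal $\kappa$, call a graph {\em $\kappa$--bad\/} if it
has a clique of size $\kappa$ but no perfect clique.

\begin{corollary}
\label{equiv}
Let $G$ be a perfect Polish group and let $\kappa$ be uncountable.
\begin{enumerate}
\item Let $m_0<k<\omega$. There is a compact $B\subseteq G$ with $\stnd_k(B)$
  $\kappa$--bad if and only if there is a $\kappa$--bad $\Sigma^0_2$ graph on
  $\can$.
\item Let $m_1<k\leq\aleph_1$. There is a Borel $B\subseteq G$ with
  $\stnd_k(B)$ $\kappa$--bad if and only if there is a $\kappa$--bad analytic
  graph on $\can$.
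\item Let $0\leq k\leq\aleph_0$. There is a Borel $B\subseteq G$ with
  $\std_k(B)$ $\kappa$--bad if and only if there is a $\kappa$--bad coanalytic
  graph on $\can$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications from right to left follow from Theorems \ref{mainthm} and
\ref{dualthm}.

If $B$ is Borel and $k\leq\aleph_1$, then $\stnd_k(B)$ is analytic. For
$k=\aleph_1$ this is the Mazurkiewicz--Sierpi\'nski theorem, by which the
points with uncountable sections in an analytic set form an analytic set (see
\cite[Section 29]{Ke}). Hence $\std_k(B)$ is coanalytic for $k\leq\aleph_0$. A
Borel isomorphism of $G$ with $\can$ gives the remaining implications in (2)
and (3).

In (1), each clique can be translated into the compact set $BB^{-1}$. The set
$\{g:r_B(g)\geq k\}$ is a projection of the $\sigma$--compact set
\[\{(g,b_1,\ldots,b_k): b_1,\ldots,b_k\in B\cap gB\mbox{ are distinct}\},\]
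so $\stnd_k(B)$ is $\Sigma^0_2$. Pull this graph back along a continuous map of
$\can$ onto $BB^{-1}$. Cliques in $BB^{-1}$ lift to cliques of the pullback,
and the map is one-to-one on each clique of the pullback. So the pullback is
$\kappa$--bad.
\end{proof}

Shelah \cite[Section 1]{Sh} defined a cardinal $\lambda_{\omega_1}$, with
$\aleph_{\omega_1}\leq\lambda_{\omega_1}\leq\beth_{\omega_1}$, and proved the
following.
\begin{itemize}
\item If an analytic set $A\subseteq\can\times\can$ includes a square
  $X\times X$ with $|X|=\lambda_{\omega_1}$, then it includes a perfect square.
\item If $\lambda<\lambda_{\omega_1}$, then some ccc forcing notion adds a
  $\Sigma^0_2$ set $A\subseteq\can\times\can$ which includes a square of size
  $\lambda$ but no perfect square.
\end{itemize}

\begin{corollary}
\label{range}
Let $\aleph_1\leq\lambda<\lambda_{\omega_1}$. In some ccc forcing extension,
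statements (a)--(c) of Theorem \ref{intro} hold in every perfect Polish group
with $|X|=\lambda$ and with ``perfect'' in place of ``large''.
\end{corollary}

\begin{proof}
Let $A$ be the set added by Shelah's forcing. Join distinct $x,y\in\can$ if
$\{x,y\}^2\subseteq A$. This gives a $\lambda$--bad $\Sigma^0_2$ graph, to
which we apply Theorems \ref{mainthm} and \ref{dualthm}.
\end{proof}

For (a) and (b) this range cannot be extended. Indeed, if $B$ is Borel and
$k\leq\aleph_1$, then $\stnd_k(B)$ is analytic, so by the first of Shelah's
results it is not $\lambda_{\omega_1}$--bad.

\begin{thebibliography}{99}

\bibitem{BLR}
T. Banakh, N. Lyaskovska and D. Repov\v{s}, {\em Packing index of subsets in
Polish groups}, Notre Dame J. Formal Logic {\bf 50} (2009), 453--468;
arXiv:0804.1333.

\bibitem{EK}
M. Elekes and T. Keleti, {\em Decomposing the real line into Borel sets closed
under addition}, Math. Log. Q. {\bf 61} (2015), 466--473.

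\bibitem{Ke}
A. S. Kechris, {\em Classical Descriptive Set Theory}, Graduate Texts in
Mathematics 156, Springer, New York, 1995.

\bibitem{My}
J. Mycielski, {\em Independent sets in topological algebras}, Fund. Math.
{\bf 55} (1964), 139--147.

\bibitem{RR}
A. Ros{\l}anowski and V. V. Rykov, {\em Not so many non-disjoint translations},
Proc. Amer. Math. Soc. Ser. B {\bf 5} (2018), 73--84; arXiv:1711.04058.

\bibitem{RS1}
A. Ros{\l}anowski and S. Shelah, {\em Borel sets without perfectly many
overlapping translations}, Rep. Math. Logic {\bf 54} (2019), 3--43.

\bibitem{RS2}
A. Ros{\l}anowski and S. Shelah, {\em Borel sets without perfectly many
overlapping translations, II}, arXiv:1909.00937.

\bibitem{RS3}
A. Ros{\l}anowski and S. Shelah, {\em Borel sets without perfectly many
overlapping translations, III}, Ann. Pure Appl. Logic {\bf 176} (2025), 103565;
arXiv:2009.03471.

\bibitem{RS4}
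A. Ros{\l}anowski and S. Shelah, {\em Borel sets without perfectly many
overlapping translations IV}, Colloq. Math. {\bf 177} (2024), 99--126.

\bibitem{Sh}
S. Shelah, {\em Borel sets with large squares}, Fund. Math. {\bf 159} (1999),
1--50.

\end{thebibliography}

\end{document}
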